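\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Obs}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Simultaneous control by summation by parts]{Simultaneous Control of Wave Systems by Summation by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Niu's theorem on the simultaneous controllability of $n$ wave equations with ordered variable speeds by one interior control. Earlier arguments separate the $n$ waves with microlocal defect measures. We separate them by testing each equation against partial sums of the waves and adding the results. This reduces the problem to the theorem of Bardos, Lebeau and Rauch for a single equation. The same identity gives the unique continuation of eigenfunctions for $n$ ordered analytic metrics with proportional densities, from which we recover the Kalman criterion for constant speeds.
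\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

Throughout, $\Omega$ is a bounded connected open subset of $\R^d$, $d\geq1$, with smooth boundary, and $K_1,\dots,K_n$ are smooth fields of real symmetric positive definite matrices on $\overline\Omega$. We set
\[
\kappa_j=(\det K_j)^{-1/2},\qquad
\Delta_{K_j}=\kappa_j^{-1}\dv(\kappa_jK_j\nabla\,\cdot\,),\qquad
\Box_{K_j}=\p_t^2-\Delta_{K_j},
\]
so that $\Delta_{K_j}$ is the Laplace--Beltrami operator of the metric $K_j^{-1}$. The control region $\omega$ is a nonempty relatively open subset of $\overline\Omega$. It may be an open subset of $\Omega$, or it may contain part of the boundary. Given $T>0$ and nonzero real numbers $b_1,\dots,b_n$, we study the system
\begin{equation}\label{eq:control}
\left\{
\begin{array}{ll}
\Box_{K_j}u_j=b_jf\mathbf 1_\omega&\text{in }Q={]0,T[}\times\Omega,\\[2pt]
u_j=0&\text{on }{]0,T[}\times\p\Omega,
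\end{array}
\right.\qquad 1\leq j\leq n,
\end{equation}
in which all the equations share one control $f\in L^2({]0,T[}\times\omega)$. The state $Y=(u_1,\p_tu_1,\dots,u_n,\p_tu_n)$ lives in $\h=(H^1_0(\Omega)\times L^2(\Omega))^n$, with the Hilbert norm
\[
\|V\|^2=\sum_{j=1}^n\int_\Omega\big(K_j\nabla v_j^0\cdot\nabla\overline{v_j^0}+|v_j^1|^2\big)\kappa_j\,dx,
\qquad V=(v_1^0,v_1^1,\dots,v_n^0,v_n^1).
\]
Functions are complex valued. The real case follows by taking real parts.

\begin{defi}
Let $\Pi$ be a projection of $\h$. System \eqref{eq:control} is \emph{$\Pi$-exactly controllable} if, for all $Y^0,Y^1\in\h$, some control drives $Y(0)=Y^0$ to a state with $\Pi Y(T)=\Pi Y^1$. It is \emph{exactly controllable} if this holds with $\Pi=\mathrm{Id}$.
\end{defi}

We use the duality of Lions \cite{Lions}. Let $S(t)$ be the unitary group on $\h$ that solves \eqref{eq:control} with $f=0$. For $V\in\h$ and $0<\tau\leq T$, write
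\[
S(t)V=(v_1,\p_tv_1,\dots,v_n,\p_tv_n)(t),\qquad
w=\sum_{j=1}^nb_j\kappa_jv_j,\qquad
\Obs_\tau V=\p_tw|_{]0,\tau[\times\omega}.
\]
The operator $\Obs_\tau$ is bounded from $\h$ to $L^2({]0,\tau[}\times\omega)$. With $F=(0,b_1f\mathbf 1_\omega,\dots,0,b_nf\mathbf 1_\omega)$ we have $(S(-t)F(t),V)_\h=(F(t),S(t)V)_\h=\int_\omega f\,\overline{\p_tw}\,dx$. Duhamel's formula therefore reads
\begin{equation}\label{eq:duhamel}
Y(T)=S(T)\big(Y(0)+\Obs_T^*f\big),
\end{equation}
and the problem is to find the range of $\Obs_T^*$. Following the scheme of \cite{RT,BLR}, one first proves an observability inequality with a compact remainder, and then identifies the solutions that the observation misses. Each stage has its own hypothesis.

\begin{defi}
Let $p_K$ be the principal symbol of $\Box_K$. The triple $(\omega,T,p_K)$ satisfies the \emph{geometric control condition} (GCC) if each generalized bicharacteristic of $p_K$ lies over $\omega$ at some time $t\in{]0,T[}$.
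\end{defi}

\begin{defi}
System \eqref{eq:control} has the \emph{unique continuation property of eigenfunctions} if there are no $\lambda\in\C$ and nonzero $(\phi_1,\dots,\phi_n)\in H^1_0(\Omega)^n$ such that
\begin{equation}\label{eq:UC}
-\Delta_{K_j}\phi_j=\lambda^2\phi_j\ \text{ in }\Omega\quad(1\leq j\leq n),
\qquad \sum_{j=1}^nb_j\kappa_j\phi_j=0\ \text{ in }\omega.
\end{equation}
\end{defi}

Niu \cite{Niu} proved that, under GCC and for speeds that are ordered in $\omega$, system \eqref{eq:control} is controllable up to a finite dimensional space, and that this space disappears under unique continuation. Our purpose is to give a simpler proof of this result. The closest earlier works are the following.
\begin{itemize}
\item For one equation, observability under GCC is due to Bardos, Lebeau and Rauch \cite{BLR}. Tebou \cite{Tebou} combined their theorem with a unique continuation result to treat several equations with distinct constant speeds.
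\item For variable speeds, Lazar and Zuazua \cite{LZ} studied averaged and simultaneous observation by means of microlocal defect measures. Lazar \cite[Section 2.3]{Lazar} takes the scalar inequalities as given, as we do. He passes to the system by contradiction, using the localization principle for H-measures.
\item The proof in \cite{Niu} attaches a defect measure to each wave and removes the cross terms with pseudodifferential cutoffs. It then applies the propagation theorem for these measures up to the boundary, and ends with a second argument by contradiction.
\item The passage from an inequality with compact remainder to a description of the reachable states is known in abstract form, see Peetre \cite{Peetre}, Duprez and Olive \cite{DO}, and the account in \cite[Section 1.3]{Olive}. We include a short proof for our case, without any claim of novelty. It uses a familiar dimension count, found for instance in \cite{BBZ}.
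\end{itemize}

\subsection{Plan of the paper}
Section \ref{sec:main} states the theorems, and Section \ref{sec:geom} recalls what we need about a single equation. Section \ref{sec:high} contains the summation by parts and the proof of the two main theorems. Sections \ref{sec:UC} and \ref{sec:constant} are applications to analytic and to constant coefficients.

\subsection{Ideas of the proof}
The difficulty is to rule out cancellation among the waves $y_j=b_j\kappa_jv_j$ in their sum $w$. Cross-multiplying two of the equations shows that $y_i$ and $y_l$ are almost orthogonal for a form built from $K_i-K_l$. This is enough for two equations, or for constant scalar speeds. In general the form depends on the pair $(i,l)$, so this orthogonality does not directly give a lower bound for the sum.

We use monotonicity instead. Suppose that $q_1<\dots<q_n$ are Hermitian forms and that $y_j$ lies in the kernel of $q_j$. The partial sums $s_j=y_1+\dots+y_j$, with $s_0=0$, satisfy $q_j(s_j)=q_j(s_{j-1})$. Hence
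\[
q_n(s_n)=\sum_{j=1}^{n-1}(q_{j+1}-q_j)(s_j).
\]
Every term on the right is nonnegative, so the full sum controls each partial sum, and therefore each $y_j$. Arguments of this kind are classical in the minimax theory of nonlinear eigenvalue problems \cite{Duffin,Rogers}. Our contribution is to apply one to the localized Lagrangians of the wave equations.

The passage from one equation to $n$ equations thus needs no defect measure, no pseudodifferential operator and no argument by contradiction. Microlocal analysis remains only inside the scalar theorem, which we quote. That theorem is the case $n=1$ of the problem, and it rests on the same propagation theory that \cite{Niu} quotes.

\section{Main results}\label{sec:main}

Let $E\subset\h$ be the linear span of the vectors $(\phi_1,i\lambda\phi_1,\dots,\phi_n,i\lambda\phi_n)$, where $(\lambda,\phi_1,\dots,\phi_n)$ runs over the solutions of \eqref{eq:UC}. For symmetric matrices, $K>K'$ means that $K-K'$ is positive definite.

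\begin{thm}\label{thm:partial}
Fix $T>0$ and assume the following.
\begin{enumerate}
\item GCC holds for $(\omega,T,p_{K_j})$, for each $j$.
\item $K_1(x)>K_2(x)>\dots>K_n(x)$ at each point $x\in\omega$.
\item No generalized bicharacteristic of any $p_{K_j}$ has a contact of infinite order with the boundary.
\end{enumerate}
Then $E$ is finite dimensional, and the set of states that \eqref{eq:control} can reach at time $T$ from $Y^0\in\h$ is $S(T)Y^0+E^\perp$. In particular, \eqref{eq:control} is $\mathbb P$-exactly controllable for the orthogonal projection $\mathbb P$ onto $E^\perp$.
\end{thm}

\begin{thm}\label{thm:exact}
Under assumptions \textup{(1)--(3)}, system \eqref{eq:control} is exactly controllable in $\h$ if and only if it has the unique continuation property of eigenfunctions.
\end{thm}

These statements contain Theorems 2.1 and 2.5 of \cite{Niu}, with the same control time $T$.

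Next let $D=\operatorname{diag}(d_1,\dots,d_n)$ with $d_j>0$, let $B$ be a real $n\times m$ matrix, and consider the system with $m$ controls
\begin{equation}\label{eq:constant}
\p_t^2U-D\Delta U=B(f_1,\dots,f_m)^t\,\mathbf 1_\omega\ \text{ in }Q,\qquad U=0\ \text{ on }{]0,T[}\times\p\Omega .
\end{equation}
We also recover Theorems 2.8 and 2.10 of \cite{Niu}.

\begin{thm}\label{thm:kalman}
Assume \textup{(1)} and \textup{(3)} for $K_j=d_j\mathrm{Id}$. Exact controllability of \eqref{eq:constant} in $\h$ is equivalent to the Kalman condition $\operatorname{rank}[D^{n-1}B|\cdots|DB|B]=n$.
\end{thm}

\section{Geometric Preliminaries}\label{sec:geom}

We quote two results about a single operator $\Box_K$ whose generalized bicharacteristics have no contact of infinite order with the boundary. The definitions can be found in \cite[Section 24.3]{Hor} or \cite[Section 1.3.1]{LLTT}.

The first is due to Melrose and Sj\"ostrand \cite[Theorem 3.34]{MS}. Parametrized by time, the generalized bicharacteristics form a continuous flow on a compact space $\Sigma_K$, the compressed unit cosphere bundle over $\overline\Omega$. In particular, the position $x(t,\rho)\in\overline\Omega$ at time $t$ of the ray issued from $\rho\in\Sigma_K$ is continuous in $(t,\rho)$.

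The second is the theorem of Bardos, Lebeau and Rauch \cite{BLR}. The version below is \cite[Theorem 1.8]{LLTT} for a cylindrical observation region.

\begin{thm}\label{thm:BLR}
Let $\omega'$ be relatively open in $\overline\Omega$, let $(\omega',T',p_K)$ satisfy GCC, and let $T''>T'$. There is $C>0$ such that all finite energy solutions of $\Box_Kv=0$ with Dirichlet boundary condition satisfy
\[
\|v(0)\|_{H^1_0}^2+\|\p_tv(0)\|_{L^2}^2\leq C\int_0^{T''}\!\!\int_{\omega'}|\p_tv|^2\,dx\,dt .
\]
\end{thm}

To leave room for a cutoff function, we shrink the observation region in the usual way. From now on, constants do not depend on $V$.

\begin{lem}\label{lem:scalar}
Under \textup{(1)} and \textup{(3)}, there are $T_1<T$ and a compact set $G\subset{]0,T_1[}\times\omega$ such that
\[
\|V\|^2\leq C\sum_{j=1}^n\int_G|\p_tv_j|^2\,dx\,dt\qquad\text{for all }V\in\h .
\]
\end{lem}

\begin{proof}
Write $\omega$ as an increasing union of relatively open sets $\omega_k$ with $\overline{\omega_k}\subset\omega$. For each $j$, the sets
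\[
\{\rho\in\Sigma_{K_j}:\ x(t,\rho)\in\omega_k\text{ for some }0<t<T-3/k\},\qquad k\geq1,
\]
are open and increase with $k$. By (1) they cover $\Sigma_{K_j}$. By compactness, for $k$ large $(\omega_k,T-3/k,p_{K_j})$ satisfies GCC for every $j$. Apply Theorem \ref{thm:BLR} with $T''=T-2/k$ to each $v_j(\cdot+1/k)$, and use the conservation of energy. This gives the inequality with $G=[1/k,T-1/k]\times\overline{\omega_k}$ and $T_1=T-1/(2k)$.
\end{proof}

\section{High Frequency Estimates}\label{sec:high}

Define $J:\h\to L^2(Q)^n$ by $JV=(v_1,\dots,v_n)$. By the conservation of energy, $J$ is bounded with values in $H^1(Q)^n$. It is therefore compact, by Rellich's theorem.

\subsection{Summation by parts}

\begin{lem}\label{lem:key}
Assume \textup{(2)}. Let $0<\tau\leq T$ and let $G\subset{]0,\tau[}\times\omega$ be compact. Then
\[
\sum_{j=1}^n\int_G|\p_tv_j|^2\,dx\,dt\leq C\|\Obs_\tau V\|^2+C\|V\|\,\|JV\|\qquad\text{for all }V\in\h .
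\]
\end{lem}

\begin{proof}
Put $R=\|V\|\,\|JV\|$. Choose a smooth function $0\leq\chi\leq1$ on $\R\times\overline\Omega$, equal to $1$ on $G$ and compactly supported in ${]0,\tau[}\times\omega$. Define Hermitian forms on $H^1(Q)$ by
\[
q_j(y,z)=\int_Q\chi\,\big(\p_ty\,\p_t\bar z-K_j\nabla y\cdot\nabla\bar z\big),\qquad q_j(y)=q_j(y,y).
\]
The function $y_j=b_j\kappa_jv_j$ solves
\[
\p_t^2y_j=\dv(K_j\nabla y_j-y_ja_j),\qquad a_j=K_j\nabla\log\kappa_j .
\]
By the Dirichlet condition, $\chi\bar y_l\in H^1_0(Q)$ for every $l$. Testing the equation against this function gives
\[
q_j(y_j,y_l)=\int_Q\Big[\big(K_j\nabla y_j\cdot\nabla\chi-\p_ty_j\,\p_t\chi\big)\,\bar y_l-y_j\,a_j\cdot\nabla(\chi\bar y_l)\Big].
\]
In each term on the right, at most one of $y_j$, $y_l$ is differentiated. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:kernel}
q_j(y_j,y_l)=O(R)\qquad\text{for all }j,l.
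\end{equation}

Let $s_0=0$ and $s_j=y_1+\dots+y_j$, so that $s_n=w$. By \eqref{eq:kernel},
\[
q_j(s_j)-q_j(s_{j-1})=q_j(y_j)+2\operatorname{Re}q_j(y_j,s_{j-1})=O(R).
\]
Add these $n$ relations. The time derivatives telescope, and in the gradient terms we collect the two occurrences of each $s_j$. With the convention $K_{n+1}=0$, the result is
\begin{equation}\label{eq:key}
\boxed{\ \sum_{j=1}^n\int_Q\chi\,(K_j-K_{j+1})\nabla s_j\cdot\nabla\bar s_j=\int_Q\chi\,|\p_tw|^2+O(R).\ }
\end{equation}
By (2) and $K_n>0$, all the matrices $K_j-K_{j+1}$ are uniformly positive definite on the compact support of $\chi$. So \eqref{eq:key} bounds each $\int_Q\chi|\nabla s_j|^2$ by $C\|\Obs_\tau V\|^2+CR$. The same bound follows for $\int_Q\chi|\nabla y_j|^2$, because $y_j=s_j-s_{j-1}$. It then follows for $\int_Q\chi|\p_ty_j|^2$, because $q_j(y_j)=O(R)$. Since $\p_ty_j=b_j\kappa_j\p_tv_j$ and $|b_j\kappa_j|$ is bounded below, the lemma is proved.
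\end{proof}

\begin{rem}
The proof never differentiates $K_j$ and does not use the formula for $\kappa_j$. It works for bounded measurable uniformly elliptic $K_j$ and Lipschitz densities $\kappa_j\geq c>0$, provided that $K_j-K_{j+1}\geq c\,\mathrm{Id}$ in $\omega$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:partial}}

\subsubsection{Step 1: The weak observability inequality}
Take $T_1$ and $G$ from Lemma \ref{lem:scalar}, and let $T_1\leq\tau\leq T$. Lemmas \ref{lem:scalar} and \ref{lem:key} give $\|V\|^2\leq C\|\Obs_\tau V\|^2+C\|V\|\,\|JV\|$. By Young's inequality,
\begin{equation}\label{eq:weak}
\|V\|^2\leq C\big(\|\Obs_\tau V\|^2+\|JV\|^2\big).
\end{equation}

\subsubsection{Step 2: The range of the control map}
Inequality \eqref{eq:weak} says that the bounded self-adjoint operator $\Obs_\tau^*\Obs_\tau+J^*J$ is coercive, hence invertible. As $J^*J$ is compact, the Fredholm alternative applies to the self-adjoint operator $\Obs_\tau^*\Obs_\tau$. Its kernel $N_\tau=\ker\Obs_\tau$ is thus finite dimensional, and its range is $N_\tau^\perp$. Since $\Ran\Obs_\tau^*\Obs_\tau\subset\Ran\Obs_\tau^*\subset N_\tau^\perp$, we obtain
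\begin{equation}\label{eq:range}
\Ran\Obs_\tau^*=N_\tau^\perp .
\end{equation}

\subsubsection{Step 3: Identification of the space $E$}
The spaces $N_\tau$ decrease as $\tau$ increases. Fix $\tau\in[T_1,T[$ with $\dim N_\tau$ minimal. Then $N_{\tau'}=N_\tau$ for $\tau\leq\tau'<T$, so $N_T=\bigcap_{\tau'<T}N_{\tau'}=N_\tau$. For $0\leq t\leq T-\tau$, translation in time gives
\[
S(t)N_T\subset N_\tau=N_T .
\]
This inclusion is an equality because $S(t)$ is injective and $N_T$ is finite dimensional. By the group property, $S(t)N_T=N_T$ for all $t\in\R$.

A continuous unitary group on a finite dimensional space is diagonalizable. Hence $N_T$ has a basis of vectors $V$ with $S(t)V=e^{i\lambda t}V$ and $\lambda\in\R$. For such a vector, $v_j=e^{i\lambda t}\phi_j$ with $\phi_j\in H^1_0(\Omega)$ and $-\Delta_{K_j}\phi_j=\lambda^2\phi_j$. Moreover $\lambda\neq0$, since the Dirichlet Laplacians are injective. The formula
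\[
\p_tw=i\lambda e^{i\lambda t}\sum_{j=1}^nb_j\kappa_j\phi_j
\]
then shows that \eqref{eq:UC} holds, so $N_T\subset E$. Conversely, any solution of \eqref{eq:UC} gives free waves $v_j=e^{i\lambda t}\phi_j$ with $w=0$ in $\R\times\omega$, so $E\subset N_T$.

Thus $E=N_T$ is finite dimensional, and $S(T)E^\perp=E^\perp$ by unitarity. By \eqref{eq:duhamel} and \eqref{eq:range}, the states reachable from $Y^0$ form the set $S(T)Y^0+E^\perp$. In particular, for any $Y^1\in\h$ we can reach $Y(T)=S(T)Y^0+\mathbb P(Y^1-S(T)Y^0)$, and this state satisfies $\mathbb PY(T)=\mathbb PY^1$. \qed

\subsection{Proof of Theorem \ref{thm:exact}}
By Theorem \ref{thm:partial}, the system is exactly controllable if and only if $E=\{0\}$. By the definition of $E$, this is the unique continuation property of eigenfunctions. \qed

\section{Unique continuation of eigenfunctions}\label{sec:UC}

Assumption (2) alone does not imply unique continuation \cite[Section 5.1]{Niu}. The following sufficient condition is given there for two equations; see also \cite[Section 2.3]{Lazar}. Partial sums give it for every $n$.

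\begin{prop}\label{prop:UC}
Suppose that the $K_j$ are real analytic in $\Omega$, that $K_1>\dots>K_n$ throughout $\Omega$, and that the ratios $\kappa_j/\kappa_1$ are constant. Then \eqref{eq:control} has the unique continuation property of eigenfunctions.
\end{prop}

\begin{proof}
Consider a solution of \eqref{eq:UC}. We may assume that $\lambda^2$ is real, since otherwise every $\phi_j$ vanishes. Put $y_j=b_j(\kappa_j/\kappa_1)\phi_j$, and define the partial sums $s_j$ as before. By elliptic regularity, $s_n$ is analytic in $\Omega$. It vanishes in $\omega$, hence in $\Omega$.

Since $\Delta_{K_j}=\kappa_1^{-1}\dv(\kappa_1K_j\nabla\,\cdot\,)$, the function $y_j$ lies in the kernel of the Hermitian form
\[
q_j(y,z)=\int_\Omega\big(\lambda^2y\bar z-K_j\nabla y\cdot\nabla\bar z\big)\kappa_1\,dx
\]
on $H^1_0(\Omega)$. Thus $q_j(s_j)=q_j(s_{j-1})$. Adding these relations, with $K_{n+1}=0$, gives
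\[
\sum_{j=1}^n\int_\Omega(K_j-K_{j+1})\nabla s_j\cdot\nabla\bar s_j\,\kappa_1\,dx=\lambda^2\int_\Omega|s_n|^2\kappa_1\,dx=0 .
\]
So $\nabla s_j=0$ for every $j$. As $s_j\in H^1_0(\Omega)$, all the $s_j$ vanish, and so do all the $\phi_j$.
\end{proof}

\section{Constant Coefficient Case with Multiple Control Functions}\label{sec:constant}

\begin{proof}[Proof of Theorem \ref{thm:kalman}]
Let $\delta_1>\dots>\delta_r$ be the distinct values of the $d_j$. Split $U$ into the corresponding blocks $U_i$, and $B$ into blocks of rows $B_i$. A vector $\eta=(\eta_1,\dots,\eta_r)\in\R^n$ is orthogonal to the columns of the Kalman matrix if and only if $\sum_i\delta_i^k\,\eta_i^tB_i=0$ for $0\leq k<n$. By the Vandermonde determinant, this means that $\eta_i^tB_i=0$ for every $i$. The Kalman condition therefore says that every $B_i$ is surjective.

If it fails, then $\eta_i^tB_i=0$ for some $i$ and some $\eta_i\neq0$. The function $\eta_i^tU_i$ then solves a free wave equation whatever the controls are, so \eqref{eq:constant} is not controllable.

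If it holds, choose a right inverse $M_i$ of each $B_i$. For each $l\in\{1,\dots,m\}$, the Dirichlet system
\[
(\p_t^2-\delta_i\Delta)z_{i,l}=f_l\mathbf 1_\omega,\qquad 1\leq i\leq r,
\]
is exactly controllable, by Theorem \ref{thm:exact} and Proposition \ref{prop:UC}. We can thus choose $f_1,\dots,f_m$ so that, for all $i$ at once, $Z_i=(z_{i,1},\dots,z_{i,m})^t$ goes from $M_i$ times the initial data of $U_i$ to $M_i$ times its target data. Then $U_i=B_iZ_i$ solves \eqref{eq:constant} and has the required initial and final states.
\end{proof}

\end{document}
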